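\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[Cuspidality of symmetric powers]{Cuspidality of symmetric powers on
$\GL(2)$ from logarithmically many lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a number field $F$ and a cuspidal automorphic representation $\pi$ of
$\GL(2,\A_F)$, with central character $\omega$. Call $\sym^m(\pi)$
\emph{modular} if some isobaric automorphic representation of
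$\GL(m+1,\A_F)$ has component $\sym^m(\pi_v)$ at almost every place $v$. For
$m\le4$ this always holds, by Gelbart--Jacquet, Kim--Shahidi and Kim
(\cite{GJ,KS1,Kim}). These first powers are all cuspidal unless $\pi$ is
\emph{solvable polyhedral}, that is, dihedral, tetrahedral or octahedral
(\cite{KS2}). This paper concerns the following question.

\medskip
\emph{How much must be known about the other symmetric powers in order to decide
whether a modular $\sym^m(\pi)$ is cuspidal?}
\medskip

The basic result is due to Ramakrishnan \cite[Theorems A and A$'$]{Ra2}. Suppose
$\pi$ is not solvable polyhedral. He proved that $\sym^5(\pi)$ is cuspidal if it
is modular, and he gave a criterion for $\sym^6(\pi)$ when the fifth and sixth
powers are both modular. For $m\ge7$ he showed that cuspidality passes from
$\sym^6(\pi)$ to $\sym^m(\pi)$ provided that $\sym^j(\pi)$ is modular for
\emph{every} $j\le 2m$. A variant assumes instead the functorial products of
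$\pi$ with all cusp forms on $\GL(r)$, $r\le m/2+1$.

Since then Newton and Thorne \cite{NT} have proved modularity and cuspidality of
all symmetric powers for non-CM elliptic and Hilbert modular forms of regular
weight. Lomel\'{\i} and Navarro \cite{LN} have treated function fields. Both
works use Galois representations, which are not available for a general $\pi$,
for instance for a Maass form. Walji \cite{Wal} and Tsang \cite{Ts} have bounded
the number of isobaric summands in higher rank, under further cases of
functoriality. As far as we know, Ramakrishnan's hypotheses have not been
weakened for general $\pi$. We reduce their number from $2m$ to $O(\log m)$, and
for $m=6$ to one.

\begin{thmA}
Suppose that $\pi$ is not solvable polyhedral and that $\sym^6(\pi)$ is modular.
\begin{enumerate}
\item[(a)] $\sym^6(\pi)$ fails to be cuspidal if and only if there is a cusp
form $\pi'$ on $\GL(2)/F$ with
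$$\sym^5(\pi)\simeq\Ad(\pi')\boxtimes\pi\otimes\omega^2$$
at almost all places. In that case $\sym^m(\pi)$ is modular for every $m$, and
is not cuspidal for any $m\ge6$.
\item[(b)] For each $m\ge7$ there are explicit sets, containing $m$ and
depending on $m$ alone,
\begin{align*}
J(m)&\subset\{0,\dots,m+1\}\cup\{2m\}, & |J(m)|&=O(\log m),\\
J'(m)&\subset\{0,\dots,m+1\}, & |J'(m)|&=O(\log^2m),
\end{align*}
with the following property. If $\sym^j(\pi)$ is modular for all $j\in J(m)$, or
for all $j\in J'(m)$, then $\sym^m(\pi)$ is cuspidal if and only if
$\sym^6(\pi)$ is.
\item[(c)] Suppose that $\sym^6(\pi)$ is cuspidal, and that $\sym^j(\pi)$ is
modular for arbitrarily long runs of consecutive $j$, however sparsely these
runs are placed. Then every modular symmetric power of $\pi$ is cuspidal.
\end{enumerate}
\end{thmA}

Part (a) makes no assumption on the fifth power. With that assumption, the first
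assertion is in \cite{Ra2}, and Prasad and Raghunathan \cite{PR} showed that a
non-cuspidal $\sym^6(\pi)$ has summands of degrees $3$ and $4$. The modularity
of all powers was obtained for forms of icosahedral type by Wang \cite{Wan},
starting from a Galois representation, and by Booker \cite{Bo}, starting from a
rationality hypothesis. See also \cite{Ra3}, where $\pi'$ is given in advance.
The last step of our proof of (a) follows these papers.

The idea behind (b) is as follows. Within a run of modular exponents, an
argument extracted from \cite{Ra2} shows that either all the interior powers are
cuspidal or none is. For a run of nine exponents placed at $n$, a certain mean
square norm is at most $2$ in the first case and at least $\sqrt{20}$ in the
second. If $\pi$ is tempered, this norm is subadditive in $n$. Since
$2+2<\sqrt{20}$, cuspidality then travels along any addition chain, and so
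reaches $m$ in $O(\log m)$ steps. We do not assume the Ramanujan conjecture: one
further modular power controls the non-tempered places.

One expects that, when $\sym^6(\pi)$ is cuspidal, the modularity of
$\sym^m(\pi)$ alone forces its cuspidality. We do not prove this for $m\ge7$.
Section 5 shows that the orders of the poles of the Rankin--Selberg
$L$-functions of the given symmetric powers, together with positivity, cannot
yield it from fewer than $c\log m/\log\log m$ exponents. In that sense (b) is
nearly optimal for the method.

A more precise statement, Theorem A$'$, is given in section 2 and proved in
sections 3 and 4.

\section{Preliminaries}

\subsection{Known results}
After a twist we may assume that $\pi$ is unitary. By a \emph{form} we mean an
isobaric sum of unitary cuspidal representations of general linear groups over
$F$. A modular $\sym^j(\pi)$ is a form in this sense \cite[Lemma 3.1.1]{Ra2}. We
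write $\Ad(\pi)=\sym^2(\pi)\otimes\omega^{-1}$, and $S$ always denotes a
sufficiently large finite set of places. We use the following theorems.

\begin{enumerate}
\item[(F1)] (\cite{JS,Sh}) Let $\sigma,\sigma'$ be unitary cuspidal. The series
for $\log L^S(s,\sigma\times\sigma'^\vee)$ converges absolutely for $\Re s>1$.
The $L$-function is meromorphic at $s=1$. It has a simple pole there if
$\sigma\simeq\sigma'$, and is finite and non-zero there otherwise. The Satake
parameters of $\sigma_v$ have absolute value $<q_v^{1/2}$.
\item[(F2)] (\cite{Ra1,KS1}) If $\sigma,\sigma'$ are forms of degrees at most
$2$ and $3$ respectively, then $\sigma\boxtimes\sigma'$ exists as a form.
\item[(F3)] (\cite{GJ,KS1,KS2,Kim}) For a cusp form on $\GL(2)$, the powers
$\sym^j$ with $j\le4$ are modular. The fourth is cuspidal exactly when the form
is not solvable polyhedral, and then the lower ones are cuspidal too. The
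adjoint of a solvable polyhedral form becomes non-cuspidal after a succession of
cyclic base changes of degree $2$ or $3$.
\item[(F4)] (\cite{AC}) Cyclic base change of prime degree $\ell$ exists for
$\GL(n)$, and it preserves cuspidality if $\ell\nmid n$.
\item[(F5)] (\cite[Theorem 4.1.2]{Ra1}) Two cusp forms on $\GL(2)$ with the same
adjoint are character twists of each other.
\item[(F6)] Let $\eta$ be cuspidal on $\GL(4)$ with trivial central character.
Then $L^S(s,\eta;\Lambda^2)$ is meromorphic (\cite{Kim}). If
$L^S(s,\eta;\sym^2)$ has a pole at $s=1$, then $\eta=\pi_1\boxtimes\pi_2$ for
unitary cusp forms $\pi_1,\pi_2$ on $\GL(2)$ whose central characters are
inverse to each other. This is the descent to the split group $\mathrm{SO}(4)$
(\cite{GRS}; see also \cite[\S5.2]{AR}).
\end{enumerate}

\subsection{Traces}
For $v\notin S$ choose a square root $z_v$ of $\omega_v(\varpi_v)$. The Satake
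parameters of $\pi_v$ are $z_v\alpha_v^{\pm1}$ with $|\alpha_v|\ge1$. By
unitarity, $\alpha_v$ is real or of absolute value $1$.

We work with functions of the pair $p=(v,l)$, where $v\notin S$ and $l\ge1$.
Identities between such functions are understood to hold outside finitely many
$v$. Put $z(p)=z_v^l$, $\alpha(p)=\alpha_v^l$, and
$$
\chi_j=\alpha^j+\alpha^{j-2}+\dots+\alpha^{-j},\quad x=\chi_1,\quad
y=\alpha^2,\quad c_j=y^j+y^{-j},\quad R=|\alpha|.
$$
The functions $\chi_j$ and $c_j$ are real, and $\chi_{2j}=1+c_1+\dots+c_j$. For
$i\le j$ the Clebsch--Gordan formula reads
$\chi_i\chi_j=\chi_{j-i}+\chi_{j-i+2}+\dots+\chi_{j+i}$. It implies
\begin{equation}\label{sq}
\chi_{j-d}\,\chi_{j+d}=\chi_j^2-\chi_{d-1}^2\qquad(1\le d\le j).
\end{equation}

The \emph{class} of a form $\sigma$ at $p=(v,l)$ is the multiset of $l$-th powers
of the Satake parameters of $\sigma_v$. Let $t_\sigma(p)$ be its sum. We call
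$t_\sigma$ an \emph{even trace} and $z^{-1}t_\sigma$ an \emph{odd trace}. The
words degree, summand and cuspidal, applied to a trace, refer to $\sigma$.

If $\sym^j(\pi)$ is modular, then $\chi_j$ is a trace with the parity of $j$,
attached to $\sym^j(\pi)\otimes\omega^{-\lfloor j/2\rfloor}$. By (F2), the
product of two traces of degrees at most $2$ and $3$ is a trace, and the
parities add. (When both are odd, one twists by $\omega^{-1}$.)

\subsection{The mean}
Let $\mathcal L$ be the space of functions bounded in absolute value by a finite
sum of functions $|t_\sigma|^2$. For $f\in\mathcal L$, the quantity
$$
\Big(\log\frac1{s-1}\Big)^{-1}\sum_{v\notin S}\sum_{l\ge1}\frac{f(v,l)}{l\,q_v^{ls}}
$$
stays bounded as $s\to1^+$, by (F1). Let $\E f$ be its limit along a fixed
non-principal ultrafilter on the points $s=1+1/n$. By the last sentence of (F1),
enlarging $S$ does not change $\E f$.

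The functional $\E$ is linear and positive, and $\E1=1$. It inherits the
inequalities of Cauchy--Schwarz, H\"older and Minkowski from the sums. Write
$\ip fg=\E(f\bar g)$ and $\|f\|^2=\ip ff$. By (F1),

\medskip
\emph{the cuspidal traces of a given parity are orthonormal.}
\medskip

\noindent So for traces $f,g$ of the same parity, $\ip fg$ is a non-negative
integer, and it is positive exactly when $f$ and $g$ have a common summand. If
$\|f-g\|=0$, then the underlying forms are isomorphic and $f=g$. A trace $f$ is
cuspidal if and only if $\|f\|=1$, and in any case $\|f\|\le\deg f$.

From now on $\pi$ is not solvable polyhedral. Since
$\chi_j^2=\chi_0+\chi_2+\dots+\chi_{2j}$, (F3) gives
\begin{equation}\label{low}
\E\chi_2=\E\chi_4=\E\chi_6=\E\chi_8=0.
\end{equation}

\section{Statement of the Main Result}

For $n\ge1$ put
$$B(n)=\{j\ge0:\ n-5\le j\le n+3\}.$$
By a \emph{chain} we mean a sequence $1=n_0<n_1<\dots<n_r$ in which each step
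$h_i=n_{i+1}-n_i$ is one of $n_0,\dots,n_i$. These are the classical addition
chains of Brauer.

\begin{thmAp}
Suppose that $\pi$ is not solvable polyhedral and that $\sym^6(\pi)$ is modular.
\begin{enumerate}
\item[(a)] Part (a) of Theorem A holds. Moreover, if $\sym^6(\pi)$ is not
cuspidal, then for almost all $v$ the ratio of the Satake parameters of $\pi_v$
is a root of unity of order $1,2,3$ or $5$.
\item[(b)] Let $\sym^6(\pi)$ be cuspidal. Let $n_0,\dots,n_r$ be a chain such
that $\sym^j(\pi)$ is modular for all $j\in\bigcup_iB(n_i)$. Assume that either
\begin{enumerate}
\item[(i)] $\pi_v$ is tempered for almost all $v$, or
\item[(ii)] $\sym^M(\pi)$ is modular for some $M$ such that
$$5h_i\log(2M+3)\le M-n_i-2\quad\text{whenever }h_i>1.$$
\end{enumerate}
Then $\sym^j(\pi)$ is cuspidal whenever $j\ge0$ and $n_i-4\le j\le n_i+2$ for
some $i$.
\item[(c)] Let $\sym^6(\pi)$ be cuspidal, and let $\sym^j(\pi)$ be modular for
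infinitely many $j$. Suppose that for each $k\ge1$ the function
$L^S(s,\pi;\sym^{2k}\otimes\omega^{-k})$ continues meromorphically to a
neighbourhood of $s=1$. Then all these functions are finite and non-zero at
$s=1$, and every modular symmetric power of $\pi$ is cuspidal.
\end{enumerate}
\end{thmAp}

In (c) the set $S$ may depend on $k$. The convergence of these Euler products
for $\Re s>1$ is part of the proof.

\medskip
\noindent\emph{Deduction of Theorem A.} Part (a) is included above. It also
settles Theorem A(b) when $\sym^6(\pi)$ is not cuspidal. So let $\sym^6(\pi)$ be
cuspidal.

Let $m\ge7$ and $N=m-2$. Take $M=2m$ or $M=m+1$, and put $\lambda=5\log(2M+3)$.
For $n<N$ define the non-increasing function
$$
H(n)=\max\big\{1,\ \min\{N-n,\ (M-n-2)/\lambda\}\big\}.
$$
Start from $n_0=1$. As long as $n_i<N$, let $h_i$ be the largest power of $2$ not
exceeding $\min\{n_i,H(n_i)\}$, and put $n_{i+1}=n_i+h_i$. The process ends with
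$n_r=N$.

The sequence doubles until it reaches $N$ or a term $2^a$ with $H(2^a)<2^a$. This
takes at most $\log_2m$ steps. Every later step is a power of $2$ with
$H(n_i)/2<h_i<2^a$. Hence the sequence is a chain, and it satisfies the
inequality in (ii) by construction. Now count the later steps.
\begin{itemize}
\item If $M=2m$, then $H(n)\ge\min\{N-n,m/\lambda\}$. Each later step either
more than halves $N-n_i$ or has length greater than $m/2\lambda$. So
$r\le2\log_2m+2\lambda+1$.
\item If $M=m+1$, then $H(n)\ge(N-n)/\lambda$. Each later step multiplies
$N-n_i$ by at most $1-1/(2\lambda)$. So $r\le\log_2m+2\lambda\log m+1$.
\end{itemize}
Define $J(m)$, respectively $J'(m)$, to be $\{M\}\cup\bigcup_iB(n_i)$. This set
has at most $9r+10$ elements, and the largest element of $B(N)$ is $m+1$. Since
$m=n_r+2$, Theorem A$'$(b) gives Theorem A(b).

Finally, \eqref{sq} gives
$\chi_{2k}=\chi_{j-k}\chi_{j+k}-\chi_{j-k-1}\chi_{j+k+1}$ for $j>k$. Take $j$ at
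the centre of a run of $2k+3$ modular exponents. Then
$L^S(s,\pi;\sym^{2k}\otimes\omega^{-k})$ is a quotient of Rankin--Selberg
$L$-functions, so Theorem A$'$(c) gives Theorem A(c). \qed

\section{Proof of Theorem A$'$, parts (a) and (b)}

\subsection{Three lemmas}

\begin{lemma}\label{small}
A modular $\sym^6(\pi)$ has no summand of degree $1$ or $2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a cuspidal summand of $\chi_6$ of degree at most $2$. Then
$$\ip{\chi_4}{\chi_2\sigma}=\ip{\chi_2+\chi_4+\chi_6}{\sigma}\ge1.$$
So $\sigma$ has degree $2$, and $\chi_2\sigma=\chi_4+\nu$ with $\nu$ of degree
$1$. It follows that $\ip\sigma{\chi_2\nu}=\ip{\chi_2\sigma}\nu\ge1$. This is
impossible, because $\chi_2\nu$ is cuspidal of degree $3$.
\end{proof}

The main step in the next lemma is taken from \cite[\S3.4]{Ra2}. What we need is
that it uses only four consecutive powers.

\begin{lemma}\label{run}
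Let $\sym^6(\pi)$ be cuspidal. Then $\|\chi_j\|=1$ for $j\le6$. If $j\ge7$ and
$\sym^i(\pi)$ is modular for $j-2\le i\le j+1$, then $\sym^{j-1}(\pi)$ is
cuspidal if and only if $\sym^j(\pi)$ is.
\end{lemma}

\begin{proof}
For the first claim only $j=5$ needs proof, and \eqref{sq} gives
$\|\chi_5\|^2=1+\ip{\chi_4}{\chi_6}=1$. In the same way, if $\chi_j$ is cuspidal,
then $\|\chi_{j-1}\|^2=1+\ip{\chi_{j-2}}{\chi_j}=1$.

Conversely, suppose that $\chi_{j-1}$ is cuspidal and $\chi_j$ is not. Then
$\ip{\chi_{j-1}}{\chi_{j+1}}=\|\chi_j\|^2-1\ge1$. So
$\chi_{j+1}=\chi_{j-1}+\sigma$ for a trace $\sigma$ of degree $2$. Since
$$\ip{x\sigma}{\chi_j}=\ip\sigma{\chi_{j-1}+\chi_{j+1}}\ge1,$$
the traces $x\sigma$ and $\chi_j$ have a common cuspidal summand $b$.

Now $xb$ is a trace whose cuspidal summands have degree at most $6$. This
follows from (F2) if $\deg b\le3$. Otherwise $b=x\sigma$, and (F2) applies to
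$xb=\sigma+\chi_2\sigma$. But
$\ip{xb}{\chi_{j-1}}=\ip b{\chi_{j-2}+\chi_j}\ge1$, while $\chi_{j-1}$ is
cuspidal of degree $j\ge7$. This is a contradiction.
\end{proof}

Put
$$f_n=\chi_3\,\chi_{n-1}\qquad(n\ge1).$$
This is a sum of at most four distinct $\chi_j$, with $j\equiv n\pmod2$ and
$n-4\le j\le n+2$. For $n\ge4$ it equals
$\chi_{n-4}+\chi_{n-2}+\chi_n+\chi_{n+2}$.

\begin{lemma}\label{gap}
Let $\sym^6(\pi)$ be cuspidal, and let $\sym^j(\pi)$ be modular for all
$j\in B(n)$. Then one of the following holds.
\begin{enumerate}
\item[(1)] $\sym^j(\pi)$ is cuspidal for all $j\ge0$ with $n-4\le j\le n+2$, and
$\|f_n\|\le2$.
\item[(2)] None of these powers is cuspidal, and $\|f_n\|^2\ge20$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{run}, all or none of these powers are cuspidal. If all are, then
$f_n$ is a sum of at most four orthonormal vectors.

If none is, then $n-4\ge7$, and $\|\chi_j\|^2\ge2$ throughout the range. Two
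distinct terms of $f_n$ have the form $\chi_{j-d},\chi_{j+d}$, with $j$ in the
range and $1\le d\le3$. By \eqref{sq} their inner product is
$\|\chi_j\|^2-1\ge1$. Hence $\|f_n\|^2\ge4\cdot2+12=20$.
\end{proof}

\subsection{Proof of part (a)}
Suppose first that $\sym^5(\pi)$ has the stated shape. Then $\chi_5=x\tau$ for an
even trace $\tau$ of degree $3$, and
$$1\le\|\chi_5\|^2=\ip\tau{\chi_4+\chi_6}=\ip\tau{\chi_6}.$$
So $\sym^6(\pi)$ is not cuspidal.

Conversely, suppose that $\sym^6(\pi)$ is not cuspidal. By Lemma \ref{small},
$$\sym^6(\pi)\otimes\omega^{-3}=\tau\boxplus\eta,$$
where $\tau$ and $\eta$ are cuspidal of degrees $3$ and $4$. Their sum is
selfdual and their degrees differ, so both are selfdual. We use the same letters
for their even traces. Their classes together make up
$\{1,y^{\pm1},y^{\pm2},y^{\pm3}\}$. By \eqref{low} we have
$\ip{\chi_6}{\chi_2}=0$. Also $\ip{\chi_6}{\chi_4}=0$ by degrees. Hence
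\begin{equation}\label{orth}
\ip\tau{\chi_2}=0,\qquad \E\chi_{10}=0.
\end{equation}

\medskip\noindent\emph{Step 1: the central characters.}
Let $\nu$ be the central character of $\tau$, so that $\nu^2=1$. The class of
$\tau$ is stable under inversion, so it contains $-1$ wherever $\nu(p)=-1$. At
such a point $y$ has order $2$, $4$ or $6$, and in each case $\chi_6=-1$. Thus
$(1-\nu)(1+\chi_6)=0$. Taking the mean and using Lemma \ref{small}, we get
$\E\nu=1$. So $\tau$ has trivial central character, and hence so has $\eta$.

At each $v$ we may therefore write $\{1,2,3\}=\{k,a,b\}$ in such a way that
$\tau$ has class $\{1,y^{\pm k}\}$ and $\eta$ has class
$\{y^{\pm a},y^{\pm b}\}$. Fix such a choice; it depends on $v$.

\medskip\noindent\emph{Step 2: $\eta$ is a functorial product.}
Taking exterior squares gives
$$\chi_2+\chi_6+\chi_{10}=\tau+\tau\eta+\Lambda^2\eta,$$
where the last term is the sum of the exterior square of the class of $\eta$. By
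\eqref{low} and \eqref{orth}, $\E\Lambda^2\eta=0$. So the pole of
$L^S(s,\eta\times\eta)$ comes from the symmetric square. By (F6),
$\eta=\pi_1\boxtimes\pi_2$.

Let $A_i$ be the trace of $\Ad(\pi_i)$. Since
$\Lambda^2\eta=A_1+A_2$, the functions $A_1,A_2$ are at each place equal to
$1+c_{a-b}$ and $1+c_{a+b}$ in some order. For $k=1,2,3$ the pair $(|a-b|,a+b)$
is $(1,5)$, $(2,4)$, $(1,3)$ respectively. It always contains $k$. Hence
$(\tau-A_1)(\tau-A_2)=0$, and taking the mean gives
$$\ip\tau{A_1}+\ip\tau{A_2}=1+\ip{A_1}{A_2}\ge1.$$
After renumbering, $\tau=\Ad(\pi_2)$. Write $A=A_1$.

The form $\pi_2$ is not solvable polyhedral. Otherwise $\tau$ would become
non-cuspidal over a field $K$ reached by cyclic extensions of degrees $2$ and
$3$. By (F4), $\sym^4(\pi)$ stays cuspidal over $K$, so $\pi_K$ is cuspidal and
not solvable polyhedral. This contradicts Lemma \ref{small} over $K$.

Let $T$ be the trace of $\sym^4(\pi_2)\otimes\omega_{\pi_2}^{-2}$. It is cuspidal
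of degree $5$. The local possibilities are
$$
\begin{array}{c|c|c|c|c}
k&\tau&\eta&A&T\\ \hline
1&1+c_1&c_2+c_3&1+c_5&1+c_1+c_2\\
2&1+c_2&c_1+c_3&1+c_4&1+c_2+c_4\\
3&1+c_3&c_1+c_2&1+c_1&1+c_3+c_6
\end{array}
$$

\medskip\noindent\emph{Step 3: $A=\chi_2$ and $T=\chi_4$.}
Let $d$ be the function equal to $c_4-c_1$ where $k=2$, and to $0$ elsewhere. The
table shows that
$$
(T-\chi_4)(A-\chi_2)=d^2,\qquad (\tau-\chi_2)(A-\chi_2)=(\tau-\chi_2)\,d.
$$
The first product has mean $0$, because $T$ and $\chi_4$ are cuspidal of degree
$5$ while $A$ and $\chi_2$ have degree $3$. Thus $\|d\|=0$. By Cauchy--Schwarz
the second product also has mean $0$. In view of \eqref{orth}, this says that
$\ip A{\chi_2}=1+\ip\tau A\ge1$. Hence $A=\chi_2$.

In particular $d=0$, so $T=\chi_4$ wherever $k=1$ or $2$. Where $k=3$ we have
$\eta=\chi_4-1$. Therefore
$$(T-\chi_4)(\eta-\chi_4+1)=0.$$
The mean of the left side is $1-\ip T{\chi_4}$. Hence $T=\chi_4$.

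\medskip\noindent\emph{Step 4: the Satake parameters.}
By (F5), $\pi_1=\pi\otimes\mu$ for a character $\mu$. Put
$\pi'=\pi_2\otimes\mu\omega$. It has central character $\omega$, and
$$\tau=\Ad(\pi'),\qquad\eta=\pi\boxtimes\pi'\otimes\omega^{-1}.$$
Write its class as $\{z\beta^{\pm1}\}$, and let $x'=\beta+\beta^{-1}$ be its odd
trace. The class of $\eta$ is $\{\alpha^{\pm1}\beta^{\pm1}\}$.

From $T=\chi_4$ we get $\{\beta^{\pm2},\beta^{\pm4}\}=\{y^{\pm1},y^{\pm2}\}$. So,
after inverting $\beta$ if necessary, either $\beta=\pm\alpha$, or $y$ has order
$5$ and $\beta=\pm\alpha^3$. In the latter case the sign is $+$, since
$\alpha\beta$ is a power of $y$. If $\beta=\pm\alpha$, then the class of $\eta$
is $\{y^{\pm2},y^{\pm3}\}$, and it contains $\beta/\alpha=\pm1$. Note also that
$-\alpha=\alpha^{-1}$ when $y=-1$. Thus every $p$ is of one of three types:
\begin{enumerate}
\item[(I)] $\beta=\alpha$, and $y^2=1$ or $y^3=1$;
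\item[(II)] $\beta=\alpha^3$, and $y$ has order $5$;
\item[(III)] $\beta=-\alpha$, and $y$ has order $4$ or $6$.
\end{enumerate}

Consider $\delta=x\tau-x'\chi_2$, which by (F2) is a difference of odd traces. In
types (I) and (II), both $x\tau$ and $x'\chi_2$ equal $\chi_5$. In type (III),
$\delta=2x\chi_2$, and $(x^2,\chi_2)$ is $(2,1)$ or $(3,2)$. So
$\delta^2\le4x\delta$ everywhere. By \eqref{orth},
$$\E(x\delta)=\ip\tau{1+\chi_2}-\ip{x'}{\chi_1+\chi_3}\le0.$$
Hence $\|\delta\|=0$, so $\delta=0$, and type (III) does not occur. It follows
that $y$ has order $1,2,3$ or $5$, and that $\chi_5=x\tau$. As this holds at
$(v,l)$ for all $l$, we obtain
$\sym^5(\pi)\simeq\Ad(\pi')\boxtimes\pi\otimes\omega^2$ at almost all $v$.

\medskip\noindent\emph{Step 5: the higher powers.}
Let $\Gamma$ be the binary icosahedral group, and let $\rho,\rho'$ be its two
irreducible representations of degree $2$. They are conjugate under
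$\sqrt5\mapsto-\sqrt5$. By (I) and (II), for almost every $v$ there is
$g_v\in\Gamma$ such that $\pi_v$ and $\pi'_v$ have Satake parameters the
eigenvalues of $z_v\rho(g_v)$ and $z_v\rho'(g_v)$. The nine irreducible
representations of $\Gamma$ are
$$
1,\ \sym^2\rho,\ \sym^2\rho',\ \rho\otimes\rho',\ \sym^4\rho;\qquad
\rho,\ \rho',\ \sym^3\rho,\ \rho\otimes\sym^2\rho'.
$$
The centre acts trivially on the first five and non-trivially on the last four.
Evaluated at $g_v^l$, their characters are the even traces
$1,\chi_2,\tau,\eta,\chi_4$ and the odd traces $x,x',\chi_3,x\tau$.

Decomposing $\sym^m\rho$ therefore writes $\chi_m$ as a sum of traces with the
parity of $m$, each of degree at most $6$. So $\sym^m(\pi)$ is modular for every
$m$, and it is not cuspidal for $m\ge6$. \qed

\subsection{Proof of part (b)}
Call $n_i$ \emph{good} if alternative (1) of Lemma \ref{gap} holds for it. We
show by induction that every $n_i$ is good. For $n_0=1$ this is (F3).

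Suppose that $n_0,\dots,n_i$ are good, and write $n=n_i$ and $h=h_i$. Both $n$
and $h$ are good, so $\|f_n\|\le2$ and $\|f_h\|\le2$. If $h=1$, the ranges of
exponents in Lemma \ref{gap} for $n$ and $n+1$ overlap, so $n+1$ is good. Let
$h>1$. Splitting the sum that defines $\chi_{n+h-1}$ gives
$$\chi_{n+h-1}=\alpha^h\chi_{n-1}+\alpha^{-n}\chi_{h-1}.$$
Multiply by $\chi_3$ and use $R\ge1$ to get
\begin{equation}\label{sub}
|f_{n+h}|\le R^h|f_n|+|f_h|.
\end{equation}

Under assumption (i) we have $R=1$. Then $\|f_{n+h}\|^2\le16<20$, and $n+h$ is
good by Lemma \ref{gap}.

Under assumption (ii), put $D=M-n-2$, so that $D>h$. Where $R>1$ the number
$\alpha$ is real, and for $j\le n+2$ we have
$$
R^D|\chi_j|=\sum_{e=0}^jR^{D+j-2e}\le\sum_{e=0}^MR^{M-2e}=|\chi_M|.
$$
Hence $R^D|f_n|\le|f_n|+4|\chi_M|$ everywhere. Since $\chi_M$ is a trace of
degree $M+1$, it follows that $R^{2D}f_n^2\in\mathcal L$ and
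$$\|R^Df_n\|\le2+4(M+1)=2(2M+3).$$
By H\"older's inequality and the inequality in (ii),
$$
\|R^hf_n\|\le\|f_n\|^{1-h/D}\,\|R^Df_n\|^{h/D}\le2(2M+3)^{h/D}\le2e^{1/5}<2.45.
$$
Now \eqref{sub} gives $\|f_{n+h}\|^2<4.45^2<20$. Again $n+h$ is good by Lemma
\ref{gap}. \qed

\section{Proof of Theorem A$'$, part (c)}

We begin with a mean value form of Langlands' argument for temperedness. If
$\sym^M(\pi)$ is modular, then $R^{2M}\le1+\chi_M^2$. As $M$ can be taken
arbitrarily large, all powers of $R$ and all polynomials in $x$ lie in
$\mathcal L$. In particular the Euler products in (c) converge absolutely for
$\Re s>1$. For $0\le h\le2M$, H\"older's inequality gives
$\E R^h\le(1+(M+1)^2)^{h/2M}$. Letting $M\to\infty$, we get $\E R^h=1$.

Put $a_k=\E\chi_{2k}$. This is the order of the pole of
$L^S(s,\pi;\sym^{2k}\otimes\omega^{-k})$ at $s=1$, so it is an integer. We have
$$\|\chi_m\|^2=1+a_1+\dots+a_m.$$
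It is therefore enough to prove that $a_k=0$ for all $k\ge1$. Suppose not, and
let $n\ge1$ be least with $a_n\ne0$. By Lemma \ref{run}, $n\ge7$.

\begin{lemma}\label{null}
Either $\|\chi_n\|=0$ or $\|\alpha^{n+1}+\alpha^{-n-1}\|=0$.
\end{lemma}

\begin{proof}
We use the familiar device of reading an integral Gram matrix with diagonal $2$
as a set of roots (compare \cite{CGSS}). Put $e_k=\E c_k$. For $k\ge1$ we have
$e_k=a_k-a_{k-1}\in\Z$, so
$$e_0=2,\qquad e_1=-1,\qquad e_2=\dots=e_{n-1}=0,\qquad e_n=a_n.$$
Let $u=y/|y|$. For $k\ge0$ we have $0\le c_k-(u^k+u^{-k})\le R^{2k}-1$. Hence
$e_k=\E(u^k+u^{-k})$.

Consider the bounded functions modulo those of norm $0$, with the real inner
product $f\cdot g=\Re\ip fg$. The vectors $r_i=\sqrt2\,u^i$ satisfy
$r_i\cdot r_j=e_{|i-j|}$. In particular $|e_n|\le2$. If $e_n=\pm2$, then
$r_n=\pm r_0$, and so $e_{n-1}=r_n\cdot r_1=\mp1$, which is false. If $e_n=-1$,
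then $\|\chi_n\|^2=1+a_n=0$, and we are done.

Let $e_n=1$. Comparing Gram matrices, we may identify the span $V$ of
$r_0,\dots,r_n$ with $\R^{n+1}$, with standard basis
$\varepsilon_0,\dots,\varepsilon_n$, so that
$$r_i=\varepsilon_i-\varepsilon_{i+1}\quad(0\le i<n),\qquad
r_n=\varepsilon_n+\varepsilon_0.$$
The vectors $r_{n+1}$ and $-r_0$ have the same inner products with
$r_1,\dots,r_n$. So the projection of $r_{n+1}$ to $V$ is
$$w=-r_0+t(-\varepsilon_0+\varepsilon_1+\dots+\varepsilon_n)$$
for some real $t$. We have
$$w\cdot r_0=-2-2t\in\Z,\qquad w\cdot w=2+4t+(n+1)t^2\le2.$$
Since $n\ge7$, either $t=0$, or $n=7$ and $t=-1/2$. In both cases $w\cdot w=2$,
so $r_{n+1}=w$.

It follows that multiplication by $u$ preserves $V$. The $r_i$, $i\in\Z$, have
integral inner products, so they generate a lattice in $V$, which is stable
under $u$. The characteristic polynomial of $u$ on $V$ is therefore monic and
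integral. By Cayley--Hamilton,
$r_{n+1}\in\Z r_0+\dots+\Z r_n\subset\Z^{n+1}$. This excludes $t=-1/2$. So
$r_{n+1}=-r_0$, and
$\|\alpha^{n+1}+\alpha^{-n-1}\|^2=2+e_{n+1}=0$.
\end{proof}

By Cauchy--Schwarz, the polynomials in $x$ of norm $0$ form an ideal. By Lemma
\ref{null} this ideal contains
$\chi_{2n+1}=\chi_n\,(\alpha^{n+1}+\alpha^{-n-1})$. Put $Q=2n+2$. Then the ideal
also contains
$$\chi_{j+2Q}-\chi_j=(\alpha^{j+1+Q}+\alpha^{-j-1-Q})\,\chi_{Q-1}\qquad(j\ge0).$$
Among the infinitely many modular exponents, two are congruent modulo $2Q$, say
$j<j'$. Then $\|\chi_j-\chi_{j'}\|=0$. So two forms of different degrees are
isomorphic, which is absurd. This proves (c), and completes the proofs of
Theorems A$'$ and A. \qed

\section{A limit of the method}

Here we regard $\chi_j$ as the function $\sin((j+1)\theta)/\sin\theta$ on
$[0,\pi]$.

\begin{prop}
Let $J$ be a set of $r$ non-negative integers containing $0,\dots,6$ and $m$,
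where $m>r(5r^2)^{2r}$. Then $J$ can be cut into successive groups
$J_0,J_1,\dots$, no two of which contain adjacent integers, with
$0,\dots,6\in J_0$ and $m\notin J_0$, such that for some probability measure
$\mu$ on $[0,\pi]$ and all $i,j\in J$,
$$
\int\chi_i\chi_j\,d\mu=
\begin{cases}
\delta_{ij}+1&\text{if $i,j\in J_k$ for some $k\ge1$,}\\
\delta_{ij}&\text{otherwise.}
\end{cases}
$$
\end{prop}

\begin{proof}
Let $P=\{\pm(j+1):j\in J\}$. List the gaps between successive points of $P$ in
increasing order, $1=g_1\le\dots\le g_{2r-1}$, and put $G_l=g_1+\dots+g_l$. Some
gap between $1$ and $m+1$ is at least $m/r>(5r^2)^{2r}$. So there is a least $l$
with $g_{l+1}\ge4r^2G_l$. Put $L=g_{l+1}$. By minimality $G_l\le(5r^2)^l<m/r$,
so the gap just mentioned is at least $L$.

Cut $P$ at the gaps of length at least $L$. Each piece has diameter at most
$G_l$. The central piece contains $\pm1,\dots,\pm7$ but not $m+1$. Through the
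map $j\mapsto j+1$, these pieces define the groups $J_k$.

Let $\Delta$ be the set of positive differences within pieces, so that
$|\Delta|\le2r^2$. Put
$$
\phi(\theta)=1+\sum_{|h|<L}\Big(1-\frac{|h|}L\Big)e^{ih\theta}
+\sum_{h\in\Delta}\frac{2h}L\cos h\theta.
$$
The first sum is Fej\'er's kernel, and the second has absolute value at most
$4r^2G_l/L\le1$. So $\phi\ge0$. Its Fourier coefficient $\hat\phi(h)$ is $2$ for
$h=0$, is $1$ for $|h|\in\Delta$, and is $0$ for $|h|\ge L$. For
$d\mu=\frac2\pi\phi(\theta)\sin^2\theta\,d\theta$ we have
$$\int\chi_i\chi_j\,d\mu=\hat\phi(i-j)-\hat\phi(i+j+2).$$
This gives the stated values. The case $i=j=0$ shows that $\mu$ has mass $1$.
\end{proof}

These are the pole orders one would see if $\sym^j(\pi)$ were cuspidal for
$j\in J_0$, while in each later group every $\sym^j(\pi)$ had two cuspidal
summands, one of them common to the group. This pattern is also compatible with
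Lemma \ref{run}. So, even for tempered $\pi$, that lemma and the positivity of
$\E$ cannot force the cuspidality of $\sym^m(\pi)$ unless
$|J|\gg\log m/\log\log m$.

\end{document}
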